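\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coralph}[theoalph]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacies between 3D basic sets]{Conjugacies between basic sets of 3D flows:\\ smoothness and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the time-preserving conjugacies between basic sets of $\C^\infty$ flows on $3$-manifolds, without assuming an invariant contact form or volume. Either the conjugacy extends to a $\C^\infty$ conjugacy of neighborhoods, or it is smooth along one strong lamination and the other strong bundle is smooth for both flows, or its graph is described by one of a few explicit generating functions. Every case occurs for horseshoes. As an application, a contact basic set is determined by its periodic lengths among all smooth 3D flows exactly when neither of its strong bundles is smooth.
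\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, statement of the results}

A smooth conjugacy between hyperbolic flows preserves the lengths and the multipliers of closed orbits. By Liv\v{s}ic's theorem, the lengths alone suffice to turn an orbit equivalence into a continuous conjugacy. It is a basic \emph{rigidity} question whether this conjugacy has to be smooth.

For transitive \emph{Anosov} flows on closed $3$-manifolds, the answer is positive if the multipliers also agree (de la Llave--Moriy\'on \cite{LM}, Pollicott \cite{Pol}). Without that assumption, the argument of Feldman--Ornstein \cite{FO} gives $\C^1$ regularity for contact flows, and Gogolev--Rodriguez Hertz \cite{GRH} proved smoothness for volume preserving flows other than constant roof suspensions. For dissipative flows, Gogolev--Leguil--Rodriguez Hertz \cite{GLRH} showed that the conjugacy is smooth, or it exchanges the two SRB measures, or some strong foliation is $\C^{1+\alpha}$. They give an example of the exchange, which they credit to Ceki\'c and Paternain, and ask for a classification. Gu--Shi \cite{GS} studied rigidity and flexibility of Anosov flows with a $\C^1$ strong foliation.

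Less is known for \emph{Axiom A} flows. Florio--Leguil \cite[Theorem A]{FL} proved that a conjugacy between basic sets of two $\C^k$ flows on $3$-manifolds is $\C^k$ in the Whitney sense, provided that \emph{both} sets carry an adapted contact form. Some hypothesis is needed. For $\lambda,\mu>2$, embed $\{\pm1\}^\Z$ in the plane by
\begin{equation}\label{affine}
x=\sum_{n\ge0}\lambda^{-n}\omega_n,\qquad y=\sum_{n\ge0}\mu^{-n}\omega_{-n-1},
\end{equation}
so that the shift becomes an affine horseshoe, and suspend it under the roof $5+\omega_{-1}x+\omega_0y$. An orbit of period $N$ has length
\[
5N+\sum_{j\bmod N}\sum_{n\ge0}(\lambda^{-n}+\mu^{-n})\,\omega_j\omega_{j+n+1}.
\]
Exchanging $\lambda$ and $\mu$ keeps all the lengths and changes the multipliers.

In this paper we remove the contact hypothesis for $\C^\infty$ flows and find all the exceptions, on arbitrary basic sets. We also strengthen the conclusion: outside the exceptions, the flows are smoothly conjugate on whole neighborhoods of the basic sets.

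\subsection{Preliminaries}

Unless stated otherwise, a flow $\Phi$ is generated by a $\C^\infty$ vector field $X$ on a $3$-manifold $M$, which need not be compact. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set $\Lambda$ without fixed points, and not reduced to one orbit. Its \emph{strong bundles} $E^s,E^u$ are line bundles; its \emph{weak bundles} are $E^{cs}=E^s\oplus\R X$ and $E^{cu}=E^u\oplus\R X$. The corresponding leaves are denoted by $\W^*(z)$. The sets $\Lambda\cap\W^{s}(z)$ and $\Lambda\cap\W^{u}(z)$ are called \emph{slices}. We write $\lambda^s,\lambda^u$ for the multipliers of a closed orbit.

\begin{defi}[Smoothness]
A map or section defined on a compact set is \emph{smooth} if it has a $\C^\infty$ extension to a neighborhood. A smooth function is \emph{flat} on a set if its Taylor series vanishes at each point of the set.
\end{defi}

The derivatives of an extension at the points of a basic set do not depend on the extension (Remark \ref{flatrem}).

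\begin{defi}[Canonical form]
The \emph{canonical form} $\alpha$ is defined over $\Lambda$ by $\alpha(X)=1$ and $\ker\alpha=E^s\oplus E^u$. We call $\Lambda$ \emph{contact} if $\alpha$ is smooth and $\alpha\wedge d\alpha\neq0$ on $\Lambda$, and \emph{integrable} if $\alpha$ is smooth and $d\alpha=0$ on $\Lambda$.
\end{defi}

Basic sets with an adapted contact form in the sense of \cite{FL} are contact. Constant roof suspensions are integrable.

\begin{defi}[Conjugacy]
A \emph{conjugacy} between basic sets of flows $\Phi_1,\Phi_2$ is a homeomorphism $\Psi\colon\Lambda_1\to\Lambda_2$ such that $\Psi\circ\Phi_1^t=\Phi_2^t\circ\Psi$. Its graph is denoted by $\Gamma\subset M_1\times M_2$. It is \emph{smooth along unstable (stable) leaves} if it is smooth on each local unstable (stable) slice.
\end{defi}

An orbit equivalence that preserves the lengths of closed orbits can be corrected along orbits into a conjugacy (see \cite[Proposition 2.1]{FL}). We therefore state our results for conjugacies.

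\subsection{Classification of conjugacies}

For $a\in\R$, let $L_a(s)=a^{-1}\log(1+as)$, with $L_0(s)=s$. The \emph{models} are the following functions $K(x_1,y_1,x_2,y_2)$, where $a,b\in\R$:
\[
\begin{array}{ll}
\text{rank }0: & 0,\\
\text{rank }1: & L_a(x_1y_2)\quad\text{or}\quad L_a(y_1x_2),\\
\text{rank }2,\text{ split}: & L_a(x_1y_2)+L_b(y_1x_2),\\
\text{rank }2,\text{ projective}: & L_a(x_1y_2+y_1x_2).
\end{array}
\]
\emph{Adapted coordinates} at $w=(z,\Psi z)\in\Gamma$ are smooth coordinates $(x_i,y_i,t_i)$, $i=1,2$, centered at $z$ and $\Psi z$, such that $X_i=\partial_{t_i}$ and such that $\partial_{x_i},\partial_{y_i}$ span $E^u_i,E^s_i$ at the centers. We say that $\Psi$ is \emph{modelled on} $K$ if near every $w\in\Gamma$, in suitable adapted coordinates,
\[
t_2-t_1=\widetilde K(x_1,y_1,x_2,y_2)\quad\text{on }\Gamma,
\]
for a smooth function $\widetilde K$ with the same Taylor series at $0$ as $K$.

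\begin{theoalph}[Classification]\label{A}
Let $\Psi\colon\Lambda_1\to\Lambda_2$ be a conjugacy between basic sets of $\C^\infty$ flows on $3$-manifolds. Exactly one of the following holds.
\begin{enumerate}
\item $\Psi$ extends to a $\C^\infty$ diffeomorphism between neighborhoods of $\Lambda_1$ and $\Lambda_2$ which sends $X_1$ to $X_2$. If $X_1,X_2$ are Reeb fields near $\Lambda_1,\Lambda_2$, it can be chosen to preserve the contact forms.
\item $\Psi$ is smooth along stable leaves but not along unstable leaves, and $E_1^u,E_2^u$ are smooth; or the same holds with stable and unstable exchanged.
\item $\Psi$ is smooth along neither family of leaves, and it is modelled on one of the functions above. Moreover:
\begin{itemize}
\item in rank $0$, both basic sets are integrable;
\item in rank $1$, either $E_1^s,E_2^u$ or $E_1^u,E_2^s$ are smooth;
\item in rank $2$, none of $\alpha_i,E_i^s,E_i^u$ is smooth, and $\lambda_1^u\lambda_2^s=\lambda_1^s\lambda_2^u=1$ for all pairs of corresponding closed orbits.
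\end{itemize}
\end{enumerate}
Each alternative occurs for suspended horseshoes, and so does each model, for all values of the parameters.
\end{theoalph}

A conjugacy of type (3) and rank $2$ will be called a \emph{duality}. Dualities are the counterpart of the exchange of SRB measures in \cite{GLRH}. A horseshoe may admit a duality even though neither of its weak bundles is smooth (Remark \ref{weakrem}).

\subsection{Length spectral rigidity}

Two conjugacies $\Psi,\Psi'$ from $\Lambda$ onto basic sets of smooth 3D flows define the same \emph{smooth class} if $\Psi'\circ\Psi^{-1}$ is smooth. We call $\Lambda$ \emph{length rigid} if it has only one smooth class. By Theorem \ref{A}, the marked lengths of closed orbits then determine the germ of the flow along $\Lambda$.

\begin{theoalph}\label{B}
Let $\Lambda$ be a basic set.
\begin{enumerate}
\item If $\Lambda$ is integrable or has a smooth strong bundle, then it has uncountably many smooth classes.
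\item Otherwise, every non-smooth conjugacy from $\Lambda$ is a duality. If there is one, then both weak bundles of $\Lambda$ are smooth, or the flow preserves a smooth transverse projective connection at the points of $\Lambda$. If some closed orbit has $\lambda^s\lambda^u\ne1$, then $\Lambda$ has at most two smooth classes.
\end{enumerate}
\end{theoalph}

The geometric conditions in (2) are necessary for a duality to exist; we do not claim that they are sufficient. In the following two situations the criterion is exact.

\begin{coralph}\label{Cor}
\begin{enumerate}
\item A contact basic set is length rigid if and only if neither of its strong bundles is smooth. In any case, a conjugacy from a contact basic set to a basic set with smooth canonical form is of type (1).
\item Suppose that some closed orbit in $\Lambda$ has an area preserving Poincar\'e map with non-zero first Birkhoff coefficient. Then $\Lambda$ is length rigid if and only if it is not integrable.
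\end{enumerate}
\end{coralph}

\begin{remark}
Corollary \ref{Cor}(1) contains the case $k=\infty$ of \cite[Theorem A]{FL}. It applies to open dispersing billiards without eclipse and with $\C^\infty$ obstacles, whose flows are Reeb flows when seen as suspensions \cite[\S1.3]{FL}. Two such tables with the same marked length spectrum thus have strictly contactomorphic neighborhoods of their trapped sets.

Unlike \cite{FL}, we need the flows to be $\C^\infty$. This cannot be avoided: for every finite $k$, some length rigid contact horseshoe is conjugate to a horseshoe of a $\C^k$ flow with other multipliers (Subsection \ref{finite}).
\end{remark}

The idea of the proof is to find the smallest smooth submanifold of $M_1\times M_2$ containing $\Gamma$. Its dimension is $3$, $4$ or $5$, and these are the three alternatives. We construct it in Section \ref{graph} through a lemma in the spirit of Journ\'e \cite{Jou} and Nicol--T\"or\"ok \cite{NT}, valid for Cantor subsets of non-conformal two-dimensional leaves. The use of Markov inequalities to detect smoothness goes back to Paw{\l}ucki--Ple\'sniak \cite{PP}. In dimension $5$ the submanifold defines an invariant pseudo-Riemannian metric. In Section \ref{class} we show that this metric is locally symmetric to infinite order, by an argument of the kind used by Ghys \cite{Ghy} and Kanai \cite{Kan} for Anosov flows with smooth foliations. Section \ref{rigid} contains the proofs of Theorem \ref{B} and Corollary \ref{Cor}.

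\section{The graph of a conjugacy}\label{graph}

We fix a conjugacy $\Psi$, and identify $\Gamma$ with $\Lambda_1$ when convenient.

\subsection{Standard facts}

We use the following properties of basic sets (see \cite{FH}). The bundles $E^s,E^u$ are H\"older, and local leaves vary continuously in the $\C^\infty$ topology. If $z^u,z^s$ lie in the local unstable and stable slices of $z$, then
\[
[z^u,z^s]:=\W^s_{\rm loc}(z^u)\cap\W^{cu}_{\rm loc}(z^s)\in\Lambda.
\]
Each point of $\Lambda$ at a small distance $r$ from $z$ lies on the local orbit of such a point, with $z^u,z^s$ at distance $O(r)$ from $z$. Slices have no isolated points, and points with dense forward orbit are dense in each unstable slice. A conjugacy is bi-H\"older and maps slices onto slices.

One-dimensional leaves carry \emph{affine parameters} (Katok--Lewis \cite{KL}). Given a unit vector $e^u\in E^u(z)$, the parameter $\xi\colon\W^u(z)\to\R$ is obtained by integrating, from $z$ and in the direction of $e^u$, the density
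\[
z'\longmapsto\lim_{t\to+\infty}\|D\Phi^{-t}|T_{z'}\W^u(z)\|\big/\|D\Phi^{-t}|E^u(z)\|.
\]
It is a diffeomorphism and depends continuously on $(z,e^u)$ in the local $\C^\infty$ topology. The flow is linear in these parameters, and moving $z$ along its leaf changes $\xi$ by an affine map. We write $\zeta$ for the analogous parameter on stable leaves.

\begin{lemma}\label{sections}
Let $h$ be a continuous invariant section over $\Gamma$ of a tensor product of the line bundles $E_i^s,E_i^u$ and their duals. Then $h$ vanishes everywhere or nowhere. If the product is uniformly expanded or uniformly contracted, then $h=0$.
\end{lemma}

\begin{proof}
The last assertion holds because $h$ is bounded. In general, along an orbit segment $|h|$ is multiplied by $\exp\int\varphi$, for a H\"older function $\varphi$. Suppose that $|h|\ge c>0$ on an open set. Every orbit segment is shadowed by one which, after being prolonged by a bounded time at both ends, starts and ends in this set. Since $\varphi$ is H\"older, its integrals over all orbit segments are therefore uniformly bounded. So $|h|$ is bounded below on a dense orbit.
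\end{proof}

The next estimate is a form of the regularity of holonomies (compare \cite{PR}).

\begin{lemma}\label{distortion}
There is $\theta>0$ with the following property. Let $z^u,z^s$ be within distance $r$ of $z$. Let $I$ be the stable arc from $z$ to $z^s$, and $I'$ the stable arc from $z^u$ to $[z^u,z^s]$. Then $|I'|=|I|(1+O(r^\theta))$.
\end{lemma}

\begin{proof}
Flow backward until the first time $T$ at which $|\Phi^{-T}I|=\sqrt r$. Corresponding endpoints of the two arcs stay at distance $O(r)$. While the arcs have length $O(\sqrt r)$, their lengths thus differ by $O(r)$, so $|\Phi^{-T}I'|=\sqrt r+O(r)$. By bounded distortion along leaves, the arcs have been stretched by $\|D\Phi^{-T}|E^s(z)\|$ and $\|D\Phi^{-T}|E^s(z^u)\|$, up to factors $1+O(\sqrt r)$. The ratio of these two norms is $1+O(r^\theta)$, because $z^u\in\W^u(z)$ and $E^s$ is H\"older.
\end{proof}

\subsection{A dichotomy along the leaves}

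For $z\in\Lambda_1$, let $\Gamma^u_z\subset\R^2$ be the graph of $\Psi$ over the unstable slice of $z$, written in the affine parameters $(\xi_1,\xi_2)$ at $z$ and $\Psi z$. The flow maps $\Gamma_z^u$ onto $\Gamma^u_{\Phi_1^tz}$ by a diagonal linear map. By local product structure, these sets are lower semicontinuous: if $z_n\to z$, with convergent unit vectors, then each point of $\Gamma^u_z$ is a limit of points of $\Gamma^u_{z_n}$.

\begin{lemma}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item Each $\Gamma_z^u$ lies in a line $\xi_2=c(z)\xi_1$, with $|c|$ continuous and positive.
\item No non-zero polynomial vanishes on a non-empty relatively open subset of any $\Gamma_z^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (2) fails, take a polynomial $P$ of least degree which vanishes on such a subset $O$. Both coordinates are injective on the infinite set $O$, so $P$ depends on both variables. By minimality, $\partial_1P$ and $\partial_2P$ are non-zero on an open dense subset of $O$. Choose there a point $z$ with dense forward orbit, and recenter the parameters at $z$. By the implicit function theorem, $\xi_2/\xi_1$ has a finite non-zero limit as $(\xi_1,\xi_2)\to0$ in $\Gamma_z^u$.

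Let $z'\in\Lambda_1$, and choose $t_n\to+\infty$ with $\Phi_1^{t_n}z\to z'$. Two non-zero points of $\Gamma^u_{z'}$ are limits of points of $\Gamma^u_{\Phi_1^{t_n}z}$, whose preimages in $\Gamma_z^u$ tend to $0$. Diagonal maps preserve the ratio of the slopes $\xi_2/\xi_1$ of two points. Hence the two points have the same slope. This slope is finite and non-zero since $\Psi$ is bijective, and it is continuous in $z'$ by lower semicontinuity.
\end{proof}

Set $d_u=1$ in case (1) and $d_u=2$ in case (2). Define $d_s$ in the same way. These numbers are the same for $\Psi$ and $\Psi^{-1}$. Reversing time if necessary, \emph{we assume that $d_u\ge d_s$}.

The \emph{unit slice} at $z$ is the projection of $\Gamma_z^u\cap\{|\xi_1|<1\}$ to the first $d_u$ coordinates. Unit slices are uniformly bounded, and no non-zero polynomial on $\R^{d_u}$ vanishes on one of them. So for every $k$, each unit slice contains \emph{nodes} $u^j$, $1\le j\le\binom{k+d_u}{d_u}$, for which there are polynomials $\ell_j$ of degree at most $k$ with
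\begin{equation}\label{lagrange}
Q=\sum_jQ(u^j)\,\ell_j\qquad\text{whenever }\deg Q\le k.
\end{equation}
By lower semicontinuity and compactness, the nodes can be chosen so that $\|\ell_j\|\le C_k$ for all $z$. Here $\|\cdot\|$ is the largest modulus of a coefficient. The same holds for stable slices.

\subsection{The smooth hull of the graph}

Fix adapted coordinates at $w_0\in\Gamma$, and let
\[
\iota=\big((x_i)_{i\le d_u},(y_i)_{i\le d_s}\big).
\]
Let $\Sigma\subset\R^{d_u+d_s}$ be the image under $\iota$ of the part of $\Gamma$ lying over a small closed flow box. The points of $\Sigma$ correspond to local orbits. The functions $x_2$, $y_2$ and $t_2-t_1$ are constant on local orbits of $\Gamma$, so they are functions on $\Sigma$.

\begin{prop}\label{hull}
Near $w_0$, the following hold.
\begin{enumerate}
\item[(a)] The functions $x_2$, $y_2$ and $t_2-t_1$ are smooth on $\Sigma$.
\item[(b)] A smooth function on $\R^{d_u+d_s}$ which vanishes on $\Sigma$ is flat on $\Sigma$.
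\item[(c)] If $d_u=2$, a smooth function on $\W^u(z)\times\W^u(\Psi z)$ which vanishes on $\Gamma$ near $(z,\Psi z)$ is flat at that point. The same holds for stable leaves if $d_s=2$.
\end{enumerate}
\end{prop}

\begin{proof}
All estimates below are uniform in the center and in the scale.

\emph{Step 1: boxes that are almost products.} Choose $0<\kappa<\kappa'$ such that, for both flows, $\|D\Phi^t|E^u\|$ and $\|D\Phi^{-t}|E^s\|$ lie between $C^{-1}e^{\kappa t}$ and $Ce^{\kappa't}$ for $t\ge0$. Let $\nu=(\kappa'+1)/\kappa$. For $(z_1,z_2)=(z,\Psi z)$ near $w_0$ and $T$ large, put
\[
\rho_i=\|D\Phi_i^T|E_i^u(z_i)\|^{-1},\qquad\sigma_i=\|D\Phi_i^{-\nu T}|E_i^s(z_i)\|^{-1}=O(e^{-T}\rho_i).
\]
Let $U$ and $S$ be the parts of the unstable and stable slices of $z$ where $|\xi_1|<\rho_1$ and $|\zeta_1|<\sigma_1$. The maps
\[
\bar u=(\xi_i/\rho_i)_{i\le d_u},\qquad\bar v=(\zeta_i/\sigma_i)_{i\le d_s}
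\]
send $U$ and $S$ onto the unit slices at $\Phi_1^Tz$ and $\Phi_1^{-\nu T}z$. The \emph{box} centered at $p=\iota(z)$ is the set $\iota([U,S])$. It satisfies
\begin{equation}\label{balls}
\Sigma\cap B(p,C^{-1}e^{-\nu\kappa'T})\subset\iota([U,S])\subset B(p,Ce^{-\kappa T}).
\end{equation}

Write $\W^{cu}_{\rm loc}(z_i)$ as $\{\eta_i=0\}$, where $\eta_i=y_i-\gamma_i(x_i)$. Let $e_i^u,e_i^s$ be the unit vectors at $z_i$ that define the affine parameters. Since $d_s\le d_u$, the functions
\[
u_i=\frac{x_i-x_i(z_i)}{\rho_i\,dx_i(e_i^u)}\quad(i\le d_u),\qquad v_i=\frac{\eta_i}{\sigma_i\,d\eta_i(e_i^s)}\quad(i\le d_s)
\]
are coordinates on a fixed neighborhood of $0$ in $\R^{d_u+d_s}$. For some $\theta'>0$, we have
\begin{equation}\label{product}
(u,v)([z^u,z^s])=(\bar u(z^u),\bar v(z^s))+O(\varepsilon),\qquad\varepsilon:=e^{-\theta'T}.
\end{equation}
To see this, apply Lemma \ref{distortion} in $M_i$. The arc $I'$ has length $O(\sigma_i)$, so $u_i$ varies by $O(e^{-T})$ along it; and $u_i(z^u)=\xi_i/\rho_i+O(\rho_i)$. The arcs $I,I'$ start on $\{\eta_i=0\}$ and lie on the same side of it, since distinct local weak leaves are disjoint. Their lengths have ratio $1+O(\varepsilon)$, and their tangents are $O(\varepsilon)$-close to $E_i^s(z_i)$. This gives the estimate for $v_i$.

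\emph{Step 2: a Markov inequality.} Consider families of smooth functions $F$ on a fixed neighborhood of $0$, each attached to a center $p\in\Sigma$ and a small scale $r$. Call a family \emph{tempered} if there is $J$ such that $\|F\|_{\C^j}\le C_jr^{-J}$ for all $j$. The two radii in \eqref{balls} lead to the same notion. Let $A=\nu\kappa'/\kappa$. We claim that for tempered families and $N\ge0$,
\begin{equation}\label{markov}
F=O(r^N)\text{ on }\Sigma\cap B(p,r)\quad\Longrightarrow\quad\partial^\beta F(p)=O(r^{N-A|\beta|})\text{ for all }\beta.
\end{equation}
Choose $T$ with $Ce^{-\kappa T}=r$. Let $P$ be the Taylor polynomial of $F$ at $p$ in the coordinates $(u,v)$, of order $k\ge N+J$. Taylor's formula in the unscaled coordinates $(x_i,\eta_i)$ shows that $P=O(r^N)$ on the box. Apply \eqref{lagrange} in $u$ and in $v$, and then \eqref{product}. We get $\|P\|\le C(r^N+\varepsilon\|P\|)$, hence $\|P\|=O(r^N)$. Since $\rho_i,\sigma_i\ge C^{-1}r^A$ and $k$ is arbitrarily large, \eqref{markov} follows.

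Applying \eqref{markov} to a fixed function, for all $N$, proves (b). The same argument on $U$ alone, in the coordinates $\bar u$, or on $S$ alone, proves (c).

\emph{Step 3: approximation.} Let $\varphi$ be one of the functions in (a). We show by induction on $n$ that there is a tempered family $F$ with $\varphi-F=O(\varepsilon^n)$ on the box. For $n=0$, take $F=0$. Assume that $\psi=\varphi-F$ is $O(\varepsilon^n)$.

A \emph{row} of the box is obtained by fixing $z^s$, and a \emph{column} by fixing $z^u$. After sliding along orbits, a row lies in a local unstable slice. There $y_i$ and $t_i$ are uniformly smooth functions of $x_i$. If $d_u=1$, then $x_2$ is in turn a uniformly smooth function of $x_1$, by Lemma \ref{dichotomy}. So on each row, $\psi$ is the restriction of a tempered function of $(x_i)_{i\le d_u}$. Likewise, on each column it is the restriction of a tempered function of $(\eta_i)_{i\le d_s}$. Taylor's formula, of a large order $k$ independent of $z$ and $T$, gives polynomials $Q_{z^s},R_{z^u}$ of degree at most $k$ with
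\[
\psi([z^u,z^s])=Q_{z^s}(u)+O(\varepsilon^{n+1})=R_{z^u}(v)+O(\varepsilon^{n+1}).
\]
As in Step 2, these polynomials have norm $O(\varepsilon^n)$. By \eqref{product}, we may thus replace $u,v$ in this formula by $\bar u(z^u),\bar v(z^s)$. Let $z_j^u\in U$ correspond to the nodes in \eqref{lagrange}. Then
\begin{align*}
\psi([z^u,z^s])&=\sum_j\ell_j(\bar u(z^u))\,\psi([z_j^u,z^s])+O(\varepsilon^{n+1})\\
&=\sum_j\ell_j(\bar u(z^u))\,R_{z_j^u}(\bar v(z^s))+O(\varepsilon^{n+1})
=\sum_j\ell_j(u)\,R_{z_j^u}(v)+O(\varepsilon^{n+1}).
\end{align*}
The last sum is a polynomial in $(u,v)$ with bounded degree and coefficients, so it is tempered. Adding it to $F$ completes the induction. By \eqref{balls}, for every $N$ there is therefore a tempered family with
\begin{equation}\label{approx}
\varphi-F_{p,r}=O(r^N)\quad\text{on }\Sigma\cap B(p,r).
\end{equation}

\emph{Step 4: any function satisfying \eqref{approx} for all $N$ is smooth.} Apply \eqref{markov} to $F_{p,r}-F_{p,r'}$ for $r/2\le r'\le r$. If $A|\beta|<N$, we find that $\partial^\beta F_{p,r}(p)$ converges as $r\to0$ to a bounded function $\varphi_\beta(p)$, with error $O(r^{N-A|\beta|})$. By \eqref{markov} again, the limit depends neither on $N$ nor on the family, and $\varphi_0=\varphi$. Comparing $F_{p,r}$ with $F_{q,r}$ gives
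\begin{equation}\label{jets}
\partial^\beta F_{p,r}(q)=\varphi_\beta(q)+O(r^{N-A|\beta|})\qquad\text{for }q\in\Sigma\cap B(p,r/2).
\end{equation}

Fix $m$, and take $N=4A(m+1)$, $\delta=|q-p|$ and $r=\delta^{1/(2A)}$. For $|\beta|\le m$, the error in \eqref{jets} is $O(\delta^{m+1})$. The derivatives of $F_{p,r}$ at $p$ of order $j\le2m+2$ are bounded. Those of order $j>2m+2$ are $O(\delta^{-j/2})$, by \eqref{markov} with exponent $0$. Expand $\partial^\beta F_{p,r}(q)$ at $p$ to an order so high that the remainder is $O(\delta^{m+1})$, which is possible for a tempered family. We obtain
\[
\varphi_\beta(q)=\sum_{|\beta+\beta'|\le m}\varphi_{\beta+\beta'}(p)\frac{(q-p)^{\beta'}}{\beta'!}+O(\delta^{m+1-|\beta|}).
\]
This holds for all $m$, so $\varphi$ is smooth by Whitney's extension theorem \cite{Whi}.
\end{proof}

\begin{remark}\label{flatrem}
Taking $\Psi=\mathrm{id}$ in (b), we see that a smooth function vanishing on a basic set is flat on it. By Lemma \ref{dichotomy} and (c), $\Psi$ is smooth along unstable leaves if and only if $d_u=1$, and along stable leaves if and only if $d_s=1$.
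\end{remark}

\begin{lemma}\label{eliminate}
Let $F$ be a smooth function of $\iota$ whose first derivatives in the variables of index $2$ vanish on $\Sigma$. Then $F\circ\iota$ is locally smooth on $\Lambda_1$. Its Taylor series at $z$ is that of $F$ with the variables of index $2$ frozen at their values at $\Psi z$.
\end{lemma}

\begin{proof}
By Proposition \ref{hull}(b), these first derivatives are flat on $\Sigma$. Since $\Psi$ is H\"older, each derivative $F_\beta$ of $F$ in $(x_1,y_1)$ satisfies
\[
F_\beta(z',\Psi z')=F_\beta(z',\Psi z)+O(d(z,z')^N)\qquad\text{for all }N.
\]
Taylor's formula in the first argument now gives Whitney's conditions.
\end{proof}

\section{Classification of conjugacies: proof of Theorem \ref{A}}\label{class}

By Remark \ref{flatrem}, it suffices to show that the cases $(d_u,d_s)=(1,1),(2,1),(2,2)$ lead to alternatives (1), (2), (3), and to construct examples.

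\subsection{Extension of a smooth conjugacy to a neighborhood}

The next lemma adapts to basic sets the classical argument for the Sternberg--Chen theorem \cite{Che}.

\begin{lemma}\label{flateq}
Let $\Lambda$ be a basic set of $X$, and $c$ a smooth function. Let $X_s,Y_s$ be vector fields depending smoothly on $s$ in a compact interval, with $X_s-X$ and $Y_s$ flat on $\Lambda$. Then there is a smooth family $Z_s$, flat on $\Lambda$, such that $[X_s,Z_s]+cZ_s=Y_s$ near $\Lambda$. The same holds for vector fields with coefficients in an orientation bundle.
\end{lemma}

\begin{proof}
We treat $s$ as an extra variable, constant along orbits, and drop it from the notation. Let $d$ be the distance to $\Lambda$. Let $P^t$ be the weighted pull-back generated by $[X_s,\cdot]+c$. Its $\C^j$ norms grow at most exponentially along orbits that stay near $\Lambda$.

All the $X_s$ have the same orbits and the same linearization on $\Lambda$. By shadowing and hyperbolicity, there are a compact neighborhood $U'$ of $\Lambda$ and $\kappa>0$ such that
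\begin{equation}\label{stay}
\Phi^tp\in U'\text{ for }|t|\le T\quad\Longrightarrow\quad d(p)\le Ce^{-\kappa T}.
\end{equation}
Take a compact neighborhood $U\subset\operatorname{int}U'$, and a much smaller one $V$. An orbit segment in $U$ with both ends in $V$ lies in $\operatorname{int}U$: use \eqref{stay} far from the ends, and continuity near them. Define closed sets
\[
S^\pm=\{p\in V:\ \Phi^{\pm t}p\in U\text{ for }0\le t\le(2/\kappa)\log(1/d(p))\}\supset\Lambda.
\]
Suppose that $p\in S^+$ is at distance less than $d(p)^N$ from $S^-$, with $N$ a large constant. By Gronwall's inequality, its orbit stays in $U'$ for $|t|\le(2/\kappa)\log(1/(2d(p)))$. Then \eqref{stay} gives $d(p)\le4Cd(p)^2$, which is impossible if $V$ is small.

So $S^+\cap S^-=\Lambda$, and $\operatorname{dist}(\cdot,S^-)\ge d^N$ on $S^+$. For two closed sets satisfying such an inequality, {\L}ojasiewicz's theorem \cite[Theorem I.5.5]{Mal} says that a function flat on the intersection is the sum of a function flat on the first and a function flat on the second. Thus $Y=Y^++Y^-$ near $\Lambda$, with $Y^\pm$ flat on $S^\mp$ and supported in $\operatorname{int}V$. On $\operatorname{int}V$, set
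\[
Z=-\int_0^{T^+}P^tY^+\,dt+\int_0^{T^-}P^{-t}Y^-\,dt,
\]
where $T^\pm\in(0,\infty]$ are the forward and backward exit times from $U$.

Extended by zero after the exit times, the integrands are smooth, by the property of segments with ends in $V$. If $0\le t\le T^+(p)$ and $Y^+$ is not flat at $q=\Phi^tp$, then $q\in V\setminus S^-$, and hence $d(q)\le e^{-\kappa t/2}$. As $Y^+$ is flat on $\Lambda$, all derivatives of the first integrand decay faster than any exponential. The same is true of the second. So $Z$ is smooth and flat on $\Lambda$, and differentiating along the flow gives the equation.
\end{proof}

Let $d_u=d_s=1$. By Proposition \ref{hull}(a), $\Psi$ is smooth, and so is $\Psi^{-1}$. By Remark \ref{flatrem}, the composition of their extensions is tangent to the identity on $\Lambda_1$. An extension of $\Psi$ is thus a local diffeomorphism there. Being injective on $\Lambda_1$, it is a diffeomorphism between neighborhoods. It pulls $X_2$ back to $X_1+Y$, where $Y$ vanishes on $\Lambda_1$ and is therefore flat. Solve $[X_1+sY,Z_s]=Y$ by Lemma \ref{flateq}. The isotopy $\phi_s$ generated by $Z_s$ fixes $\Lambda_1$ pointwise and satisfies $\phi_s^*(X_1+sY)=X_1$. Composing with $\phi_1$ gives the required extension.

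In the Reeb case, we now have two contact forms $\beta_0,\beta_1$ with the same Reeb field. Both equal $\alpha_1$ on $\Lambda_1$, so their difference is flat there. Hence $\beta_s=(1-s)\beta_0+s\beta_1$ is contact near $\Lambda_1$, with that same Reeb field. As in Moser's argument, define $Z_s\in\ker\beta_s$ by $\imath_{Z_s}d\beta_s=\beta_0-\beta_1$. Its isotopy fixes $\Lambda_1$ pointwise and pulls $\beta_s$ back to $\beta_0$. This proves alternative (1).

\subsection{Conjugacies that are smooth along one lamination}\label{oneside}

Let $(d_u,d_s)=(2,1)$. By Proposition \ref{hull}(a), $\Gamma$ lies locally in a smooth $4$-manifold
\[
\mathcal N=\{(y_2,t_2)=H(z,x_2)\},\qquad z=(x_1,y_1,t_1),
\]
where $\partial_{t_1}H=(0,1)$. Let $w=(z,\Psi z)$, and write $\W^u_{\rm loc}(\Psi z)$ as $(y_2,t_2)=g(x_2)$. By Proposition \ref{hull}(c), the restriction of $H-g$ to $\W^u(z)\times\W^u(\Psi z)$ is flat at $w$. Hence at $w$,
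\begin{equation}\label{kernel}
D_zH\cdot E_1^u=0,\qquad(\partial_{x_2}D_zH)\cdot E_1^u=0.
\end{equation}
Differentiating $(y_2,t_2)=H$ along the stable slice, we see that $D_zH\cdot e_1^s$ is a non-zero multiple of $d((y_2,t_2)-g(x_2))\cdot e_2^s$. Its first component is non-zero, as $E_2^s$ is transverse to $E_2^{cu}$. So $D_zH$ has rank two.

Let $e(z,x_2)$ be the vector in $\ker D_zH$ with $dx_1(e)=1$. It is a smooth function of $\iota$. By \eqref{kernel}, on $\Gamma$ it spans $E_1^u$ and satisfies $\partial_{x_2}e=0$. Lemma \ref{eliminate} shows that $E_1^u$ is smooth. The same argument for $\Psi^{-1}$ shows that $E_2^u$ is smooth. This proves alternative (2).

\subsection{The generating function}\label{generating}

Let $d_u=d_s=2$, and write $p=(x_1,y_1)$, $q=(x_2,y_2)$. By Proposition \ref{hull}(a), $\Gamma$ lies locally in the zero set of a smooth function
\[
G=t_1-t_2+K(p,q).
\]
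By (b), the conditions $G|_\Gamma=0$, $X_1G=1$ and $X_2G=-1$ determine the Taylor series of $G$ at each point of $\Gamma$. These series are therefore independent of the coordinates, and \emph{invariant under $\Phi_1^t\times\Phi_2^t$}.

Let $d_1,d_2$ be the differentials in the two factors, and let $\Omega=d_1d_2G$. This is a bilinear form on $TM_1\times TM_2$ which vanishes on $X_1$ and on $X_2$. By (c), on $\Gamma$ we have
\[
d_1G=\alpha_1,\qquad d_2G=-\alpha_2,\qquad\Omega(E_1^u,E_2^u)=\Omega(E_1^s,E_2^s)=0.
\]
By Lemma \ref{sections}, each of the restrictions of $\Omega$ to $E_1^u\times E_2^s$ and to $E_1^s\times E_2^u$ vanishes everywhere or nowhere. So $\Omega$ has constant rank $0$, $1$ or $2$ on $\Gamma$.

Suppose that $\alpha_1$ is smooth, and take an extension independent of $t_1$. Then $d_1G-\alpha_1$ is flat on $\Gamma$, and applying $d_2$ gives
\begin{equation}\label{alphasmooth}
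\alpha_1\text{ smooth}\quad\Longrightarrow\quad\Omega=0\text{ on }\Gamma.
\end{equation}
Similarly, if a strong bundle of $\Lambda_1$ is spanned by a smooth field $e$, then $d_1G(e)$ is flat on $\Gamma$, so $\Omega(e,\cdot)=0$. The same holds for $\Lambda_2$. Thus in rank $2$ none of $\alpha_i,E_i^s,E_i^u$ is smooth. The relations between the multipliers follow from the invariance of $\Omega$.

\subsection{Ranks zero and one}

In rank $0$, the form $\Omega$ is flat on $\Gamma$. So $K(p,q)$ has the same Taylor series at $0$ as $K(p,0)+K(0,q)$, and these two terms can be absorbed in $t_1$ and $t_2$. By Lemma \ref{eliminate}, $\alpha_1$ is smooth, and its Taylor series at $z$ is that of the closed form $d_1G(\cdot,\Psi z)$. Hence $\Lambda_1$ is integrable, and so is $\Lambda_2$.

In rank $1$, we may assume by symmetry that $\Omega(E_1^u,E_2^s)\ne0$. The left and right kernels of $\Omega$ on $\Gamma$ are then $E_1^{cs}$ and $E_2^{cu}$. Define a vector $e(p,q)\in TM_1$, smooth near $0$, by
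\[
dy_1(e)=1,\qquad d_1G(e)=0,\qquad\Omega(e,\partial_{y_2})=0.
\]
On $\Gamma$ it spans $E_1^s$, so $\Omega(e,\cdot)$ is flat on $\Gamma$. Let $v,v'$ be constant vectors in the second chart. Differentiating along $v$, we get on $\Gamma$
\[
\alpha_1(\partial_ve)=-\Omega(e,v)=0,\qquad\Omega(\partial_ve,v')=-\Theta(v,v'),
\]
where $\Theta(v,v')=d_1(\partial_v\partial_{v'}G)(e)$. The form $\Theta$ is symmetric, and it vanishes when $v'\in E_2^{cu}$. Let $c_1(s_1),c_2(s_2)$ parametrize the stable leaves through a point of $\Gamma$, with $c_1'(0)=e$. Proposition \ref{hull}(c) gives, at $s_1=s_2=0$,
\[
0=\partial_{s_1}\partial_{s_2}^2G(c_1,c_2)=\Theta(c_2',c_2')+\Omega(e,c_2'')=\Theta(c_2',c_2').
\]
Hence $\Theta=0$. So $\partial_ve$ lies in $E_1^{cs}\cap\ker\alpha_1\cap\ker dy_1=\{0\}$. By Lemma \ref{eliminate}, $E_1^s$ is smooth. Exchanging the flows and reversing time, we see that $E_2^u$ is smooth.

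We can now choose adapted coordinates in which $\partial_{y_1}$ spans $E_1^s$ and $\partial_{x_2}$ spans $E_2^u$ at all nearby points of the basic sets. Then $K_{y_1}$ and $K_{x_2}$ are flat on $\Gamma$. Let $k=K_{x_1y_2}$, and consider the curvature $k^{-1}\partial_{x_1}\partial_{y_2}\log|k|$. Under a change of such coordinates, up to flat terms, the new $x_1$ is a function of $x_1$ and the new $y_2$ is a function of $y_2$. So the curvature is a well-defined continuous invariant function on $\Gamma$. It equals a constant $-2a$, and by Proposition \ref{hull}(b) it does so to infinite order.

Changing $t_1,t_2$ and reparametrizing $x_1,y_2$, we arrange that $K=0$ and $k=1$ on the axes of the $(x_1,y_2)$-plane. The equation $\partial_{x_1}\partial_{y_2}\log k=-2ak$ then determines the Taylor series of $K$ by induction on the degree. As $L_a(x_1y_2)$ is a solution, $\Psi$ is modelled on it.

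\subsection{Rank two}\label{ranktwo}

We first record the symmetries of the models. A \emph{symmetry} of $K$ is a pair $(g_1,g_2)$ of local diffeomorphisms such that
\begin{equation}\label{symmetry}
K(g_1p,g_2q)-K(p,q)=\chi_1(p)-\chi_2(q)
\end{equation}
for some smooth functions $\chi_i$. Consider $L_a(\langle p,q\rangle)$ on $\R^n\times\R^n$. If $a\neq0$, a matrix in $\mathrm{GL}_{n+1}(\R)$ near the identity gives a symmetry: it acts projectively on $(1,p)$, and its inverse transpose acts on $(1,aq)$. If $a=0$, translations and pairs of dual linear maps are symmetries. Variables absent from a model can be translated freely. So each model has a locally transitive Lie group of symmetries.

\emph{Normal coordinates.} Suppose that $\Omega$ has rank $2$. Scale the coordinates so that $K_{x_1y_2}(0)=K_{y_1x_2}(0)=1$, and absorb $K(p,0)$ and $K(0,q)$ in $t_1,t_2$. Take $(K_{y_2},K_{x_2})(p,0)$ as the new $(x_1,y_1)$, and $(K_{y_1},K_{x_1})(0,q)$ as the new $(x_2,y_2)$. Then
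\begin{equation}\label{bochner}
K=x_1y_2+y_1x_2+O(|p|^2|q|^2).
\end{equation}
These are the analogues of Bochner's coordinates \cite{Boc}. Their Taylor series are determined by $G$ and by the choice of the vectors $\partial_{x_1}\in E_1^u$ and $\partial_{x_2}\in E_2^u$. Since $\Omega$ identifies $E_2^s,E_1^s$ with the duals of $E_1^u,E_2^u$, the coefficient of $x_1^iy_1^jx_2^ky_2^l$ in $K$ is a continuous invariant section of
\[
(E_1^u)^{\otimes(l-i)}\otimes(E_2^u)^{\otimes(j-k)}.
\]
By Lemma \ref{sections}, it vanishes unless $l-i$ and $j-k$ are both zero or have strictly opposite signs. Their difference is $(k+l)-(i+j)$. By \eqref{bochner}, this is $0$ in degree four and $\pm1$ in degree five. Therefore $K$ has \emph{no terms of degree five}, and its quartic part is
\[
K_4=c_1(x_1y_2)^2+c_2(y_1x_2)^2+c_3(x_1y_2)(y_1x_2).
\]
The $c_j$ are continuous invariant functions on $\Gamma$, hence constants.

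\emph{Curvature.} Use plain indices for derivatives in $p$ and barred indices for derivatives in $q$. The metric $\sum K_{i\bar\jmath}\,dp^i\,dq^j$ has signature $(2,2)$. Its Levi-Civita connection and curvature are given by the formulas of K\"ahler geometry:
\begin{equation}\label{connection}
\mathsf\Gamma^l_{ik}=K^{l\bar n}K_{ik\bar n},\qquad R_{i\bar\jmath k\bar l}=K_{ik\bar\jmath\bar l}-K^{m\bar n}K_{ik\bar n}K_{m\bar\jmath\bar l}.
\end{equation}
The symbols in $q$ are given by the symmetric formula, and the mixed symbols vanish. In the coordinates \eqref{bochner}, $R(0)$ consists of the fourth derivatives of $K$, and $\nabla R(0)$ of the fifth derivatives. So $\nabla R=0$ at every point of $\Gamma$. By Proposition \ref{hull}(b), $\nabla R$ is flat on $\Gamma$.

By \eqref{connection}, each derivative of $K$ at $0$ of order $n+4$, and of order at least two in both $p$ and $q$, equals a component of $\nabla^nR(0)$ plus a universal polynomial in derivatives of lower order. The other derivatives are prescribed by \eqref{bochner}. Hence a series of the form \eqref{bochner} with flat $\nabla R$ is determined by $K_4$.

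By the Ricci identity, the curvature operators at $0$ annihilate $R(0)$, that is, $K_4$. The operator $R(\partial_{x_1},\partial_{x_2})$ is a non-zero constant times the linear vector field $c_3(y_1\partial_{x_1}-y_2\partial_{x_2})$, and
\[
(y_1\partial_{x_1}-y_2\partial_{x_2})K_4=y_1y_2\big((2c_1-c_3)x_1y_2+(c_3-2c_2)y_1x_2\big).
\]
So either $c_3=0$, or $K_4=c_1(x_1y_2+y_1x_2)^2$. These are the quartic parts of the split and projective models, with $a=-2c_1$ and $b=-2c_2$.

The models have the form \eqref{bochner}. Their metrics are locally homogeneous and invariant under $-\mathrm{id}$, so they satisfy $\nabla R=0$. Thus $K$ has the Taylor series of a model. This proves alternative (3).

\subsection{Examples: end of the proof of Theorem \ref{A}}

We suspend a surface diffeomorphism, defined near a horseshoe, by gluing flow boxes into an open $3$-manifold. Cutting off the vector field away from the suspended horseshoe makes it complete.

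The identity is of type (1). Suspensions under the roof $1$ of the horseshoes \eqref{affine}, with the same $\mu$ and different $\lambda$, give type (2).

Let $K$ be any model. It is preserved by
\[
D(x_1,y_1,x_2,y_2)=(\lambda x_1,\mu^{-1}y_1,\mu x_2,\lambda^{-1}y_2).
\]
Choose an infinitesimal symmetry $Y$ with $Y(0)=(1,1,1,1)$. Choose a square $Q$ centered at $0$, so small that $Y$ is close to this value on $2Q\times2Q$. Let $T=(T_1,T_2)=\exp(\eta Y)$ with $\eta>0$ small. In $Q$, each coordinate axis is disjoint from its image under $T_i$.

For large $\lambda\ne\mu$, the components of $D$ and $TDT^{-1}$ thus define, in each factor, a horseshoe map $f_i$ with two legs. The legs are thin strips around $\{x_i=0\}$ and around its image under $T_i$. Let $h$ be the conjugacy given by the symbolic coding. On each leg set $\tau_i=C+\chi_i$, with $\chi_i$ as in \eqref{symmetry} and $C$ large. Then
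\[
\tau_1(p)-\tau_2(hp)=K(f_1p,hf_1p)-K(p,hp).
\]
So $\Psi(p,t)=(hp,t+K(p,hp))$ conjugates the suspensions. At the fixed point $0$, the unstable multipliers differ, and so do the stable ones. Hence $d_u=d_s=2$. The generating function is $t_1-t_2+K$, so $\Psi$ is modelled on $K$. \qed

\begin{remark}\label{weakrem}
For a projective model, we can add a linear symmetry to $Y$ so that $T_1$ sends each axis to a line not parallel to it. Take $\log\mu/\log\lambda$ irrational. At points of the horseshoe on the $x_1$-axis, the slope $m=dx_1/dy_1$ of the stable direction satisfies $m(\lambda x)=\lambda\mu\,m(x)$. It is non-zero at a heteroclinic point. Along the backward orbit of that point, $|m(x)|$ is proportional to $|x|^{1+\log\mu/\log\lambda}$. So $E_1^{cs}$ is not smooth, and by the same argument neither is $E_1^{cu}$.
\end{remark}

\section{Length spectral rigidity of basic sets}\label{rigid}

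\subsection{Deformations: proof of Theorem \ref{B}(1)}

It suffices to construct conjugate basic sets for which a multiplier of a given closed orbit takes uncountably many values.

\emph{A smooth strong bundle.} Suppose that $E^s$ is smooth, and let $e$ be a unit vector field, defined up to sign, that extends it. For a suitable smooth function $c$, the field $[X,e]+ce$ vanishes on $\Lambda$, so it is flat. By Lemma \ref{flateq}, a flat correction of $e$ spans a line field that is invariant near $\Lambda$. Let $\mathcal F_\delta(z)$ be its closed integral arc of radius $\delta$ around $z$, for an adapted metric and a small $\delta$.

In a flow box where $X=\partial_t$ and the line field is $\R\partial_y$, let $X'=X+\varphi\,\partial_y$, with $\varphi$ compactly supported and $\C^1$-small. The two flows act in the same way on local spaces of integral curves. So for $z\in\Lambda$ and $t>0$, the new flow $\Phi'^t$ maps $\mathcal F_\delta(z)$ into $\mathcal F_\delta(\Phi^tz)$, and contracts it exponentially. The formula
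\[
\{\Psi(z)\}=\bigcap_{t>0}\Phi'^t\big(\mathcal F_\delta(\Phi^{-t}z)\big)
\]
defines a continuous equivariant map close to the identity. It is injective by expansivity. Its image is hyperbolic and inherits transitivity and local product structure from $\Lambda$, so it is a basic set. If $\varphi$ vanishes on a closed orbit, then the stable multiplier of this orbit is multiplied by $\exp\int\partial_y\varphi\,dt$, which can be any number near $1$.

\emph{Integrable attractors and repellers.} Suppose that $\Lambda$ is an integrable attractor (possibly a whole closed manifold), and let $\tilde\alpha$ extend $\alpha$. The Lie derivative of $\tilde\alpha$ along $X$ and the form $d\tilde\alpha$ are flat on $\Lambda$, and nearby orbits approach $\Lambda$ exponentially. So $(\Phi^t)^*\tilde\alpha$ converges in $\C^\infty$ near $\Lambda$ to a closed form $\beta$ with $\beta(X)=1$.

Perturb $X$ as above in a flow box where $\beta=dt$. By structural stability, we get an orbit equivalent basic set. Corresponding closed orbits are homotopic near $\Lambda$, and their lengths are the integrals of $\beta$. So the lengths agree and the sets are conjugate, while $\lambda^s\lambda^u$ varies on the chosen orbit. For repellers, reverse time.

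\emph{Other integrable sets.} If $\Lambda$ is neither an attractor nor a repeller, its slices contain no arcs. It then has a cross-section $\Sigma$, contained in finitely many transverse discs, whose return map $f$ is conjugate to a subshift of finite type \cite{Bow}. Let $\tau$ be the return time, and $\beta$ the restriction of $\tilde\alpha$ to the discs. On $\Sigma$, the form $d\beta$ is flat and $d\tau=f^*\beta-\beta$.

Choose a point in each central cylinder. For $p\in\Sigma$, let $p_n$ be the point chosen in the cylinder of length $2n+1$ containing $p$. For $n_0$ large, put
\[
F(p)=\sum_{n\ge n_0}\int_{p_n}^{p_{n+1}}\beta,
\]
integrating along straight segments. For nearby $p,q$, the number $F(q)-F(p)-\int_p^q\beta$ is the integral of $\beta$ over a closed polygon through $p$ of length $O(|p-q|^\theta)$, for some $\theta>0$. By Stokes' theorem it is $O(|p-q|^N)$ for all $N$. Step 4 of Proposition \ref{hull}, applied to the approximations $F(p)+\int_p^{\,\cdot}\beta$, shows that $F$ is smooth and that $dF=\beta$ on $\Sigma$.

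Subtracting a locally constant function, we make $F$ so small that $\tau'=\tau-F\circ f+F$ is positive. The differential of $\tau'$ is flat on $\Sigma$, so $\tau'(p)-\tau'(q)=O(|p-q|^N)$ for all $N$. By Whitney's theorem, $\tau'$ remains smooth on any bi-H\"older copy of $\Sigma$. Embed the subshift as an affine horseshoe as in \eqref{affine}, with any large $\lambda,\mu$, and suspend it under $\tau'$. The result is conjugate to $\Lambda$. \qed

\subsection{Dualities: proof of Theorem \ref{B}(2)}

The first assertion follows from Theorem \ref{A}. Let $\Psi\colon\Lambda=\Lambda_1\to\Lambda_2$ be a duality. We use the invariant objects \eqref{connection}.

For a projective model, $K_{ik}=-aK_iK_k$, so $\mathsf\Gamma^l_{ik}=-a(\delta^l_iK_k+\delta^l_kK_i)$. The trace-free part $\Pi^l_{ik}$ of these symbols, which represents a projective connection in the variables $p$, is thus zero. A change of coordinates transforms $\Pi$ linearly and adds a term, and both operations depend only on $p$. So if $\Psi$ has a projective model, then $\partial_q\Pi=0$ on $\Gamma$ in any adapted coordinates. By Lemma \ref{eliminate}, $\Pi$ defines a smooth transverse projective connection, invariant at the points of $\Lambda_1$.

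Now take a split model with $(a,b)\neq(0,0)$. The tensor $K^{m\bar\jmath}\partial_{\bar\jmath}\mathsf\Gamma^l_{ik}$ is an endomorphism of the symmetric square of the $p$-plane. For the model, its eigenvectors are $\partial_{x_1}^2$, $\partial_{y_1}^2$, $\partial_{x_1}\partial_{y_1}$, with eigenvalues $-2a$, $-2b$, $0$. If $a\ne b$, its contraction has distinct eigenvalues, with eigenlines $\R\partial_{x_1}$ and $\R\partial_{y_1}$. If $a=b$, these lines are the factors of the eigenvector of the simple eigenvalue $0$. Applied to $G$, either construction gives two line fields that depend smoothly on $(p,q)$. On $\Gamma$, they are the weak bundles modulo $X_1$, and their $q$-derivatives vanish because they do for the model. By Lemma \ref{eliminate}, both weak bundles are smooth.

Finally, suppose that $\Lambda_1,\Lambda_2,\Lambda_3$ represent three distinct smooth classes. The conjugacies from $\Lambda_1$ are dualities, so $\Lambda_2$ is not integrable and has no smooth strong bundle. Hence $\Lambda_2\to\Lambda_3$ is also a duality. On every closed orbit, this gives $\lambda_1^u=1/\lambda_2^s=\lambda_3^u=1/\lambda_1^s$. \qed

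\subsection{Proof of Corollary \ref{Cor}}

(1) A contact basic set is not integrable, and it admits no duality since $\alpha$ is smooth. So the first assertion follows from Theorem \ref{B}.

Let $\Lambda_1$ be contact and $\alpha_2$ smooth. In alternative (3), the rank would be $0$ by \eqref{alphasmooth}, and $\Lambda_1$ would be integrable. In alternative (2), we may use the manifold $\mathcal N$ of Subsection \ref{oneside}. Its tangent space at a point of $\Gamma$ is spanned by $E_1^u\times E_2^u$, by $X_1+X_2$ and by a vector $(e_1^s,ce_2^s)$. So the pull-back of $\alpha_1-\alpha_2$ to $\mathcal N$ vanishes on $\Gamma$. By Proposition \ref{hull}(b), so does its differential. Evaluating this on $(e_1^u,0)$ and $(e_1^s,ce_2^s)$ gives $d\alpha_1(e_1^u,e_1^s)=0$, a contradiction.

(2) In suitable coordinates the Poincar\'e map is
\[
(x,y)\mapsto\big(\lambda x(1+cxy),\lambda^{-1}y(1-cxy)\big)+O(|(x,y)|^4),\qquad c\ne0.
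\]
Suppose that a smooth line field $dy/dx=m(x,y)$, with $m(0)=0$, is invariant to infinite order at $0$. Then
\[
m(0,y/\lambda)=\lambda^{-2}\big(m(0,y)-cy^2\big)+O(y^3),
\]
and the coefficient of $y^2$ gives $c=0$. This is Anosov's obstruction (see \cite{HK}). By Remark \ref{flatrem}, it follows that $E^u$ is not smooth, and likewise $E^s$ is not. There is no duality either, because the Poincar\'e map would be linear to infinite order in the normal coordinates of Subsection \ref{ranktwo}. Theorem \ref{B} concludes the proof. \qed

\subsection{Finite regularity}\label{finite}

Fix $k\geq1$. Take an area preserving horseshoe $f$ with two legs and a fixed point with non-zero first Birkhoff coefficient. Choose it so strongly hyperbolic that central cylinders of length $2n+1$ have diameter $O(3^{-(k+1)n})$. Choose a positive roof $\tau$ with $d\tau=f^*(x\,dy)-x\,dy$ on each leg. The suspension is a Reeb flow, and it is length rigid by Corollary \ref{Cor}.

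Transport $\tau$ to the horseshoe \eqref{affine} with $\lambda=\mu=3$. There $|\tau(p)-\tau(q)|\le C|p-q|^{k+1}$, so $\tau$ has a $\C^k$ extension by Whitney's theorem. The suspension under this $\C^k$ roof is conjugate to the first one, and has different multipliers.

\end{document}
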